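\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slow}{\mathtt{slow}}
\newcommand{\fast}{\mathtt{fast}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tO}{\tilde O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Connectivity Thresholds for Size Rules:\\ Unbounded Rules and Expansions to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{Achlioptas process} builds a graph on $n$ vertices by offering several random edges per round and letting a rule keep one of them. Einarsson, Lengler, Mousset, Panagiotou and Steger proved that for non-degenerate \emph{bounded size rules} the connectivity time has a Gumbel limit, and they found its mean up to $o(n)$. We strengthen this theorem in two directions. First, we remove the bounded size assumption. For a class of processes that contains the product rule, the connectivity time obeys a local Gumbel law with a bounded, possibly random shift, and this shift cannot in general be replaced by a constant. Second, for all non-degenerate bounded size rules we expand the distribution function, the point probabilities and all moments to arbitrary order in $n$. In particular, this determines the mean up to $o(1)$.
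\end{abstract}

\section{Introduction and Results}

A little choice can change a random system a great deal. The classical instance is load balancing, where offering each ball two random bins instead of one reduces the maximum load exponentially~\cite{ABKU}. For random graphs the corresponding model is the \emph{$\ell$-Achlioptas process}, where $\ell$ is even. It starts from the empty graph $G_0$ on $n$ vertices. In round $N$ we draw independent uniform vertices $v_1,\dots,v_\ell$, and a rule adds one of the pairs $\{v_1,v_2\},\dots,\{v_{\ell-1},v_\ell\}$ to $G_{N-1}$, which gives $G_N$. For $\ell=2$ this is the Erd\H{o}s--R\'enyi process $\mathsf{ER}$.

A \emph{size rule} looks only at the sizes of the components of $v_1,\dots,v_\ell$, and a \emph{bounded size rule} does not distinguish between sizes above some constant. Bounded size rules are governed by finitely many differential equations, and their evolution over a linear number of rounds is well understood~\cite{BF,SW,RWb,KR}. Much less is known about unbounded rules. The best known of these is the \emph{product rule}~\cite{ADS}, which picks the pair with the smallest product of component sizes. Its percolation transition is continuous~\cite{RWc}. However, a law of large numbers for its component counts has been proved only until the susceptibility diverges~\cite{RWs}, and beyond that point only under a uniqueness hypothesis~\cite{RWu}.

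Our subject is the first round $T$ in which the graph is connected. For $\mathsf{ER}$ its limit law goes back to~\cite{ER}. For Achlioptas processes it was studied by Kang and Panagiotou~\cite{KP} and then by Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{E}, whose theorem is, to our knowledge, still the strongest one. It provides for each non-degenerate bounded size rule an integer $\lambda$ and a constant $d>0$ such that
\[
\Pr\Big[T\le \frac{n\log n+cn}{\lambda}\Big]\to e^{-de^{-c}}
\quad\text{and}\quad
\EE[T]=\frac n\lambda(\log n+\gamma+\log d)+o(n),
\]
where $\gamma$ is Euler's constant. It also gives the limit law of the size of the last component to be absorbed.

In this paper we weaken the hypothesis of this theorem and sharpen its conclusion. We show that the Gumbel law depends only on what the rule does when exactly one drawn vertex lies outside the giant component. In all other rounds it may act arbitrarily, at the price of a bounded shift. This covers the product rule. For bounded size rules we replace the error terms by complete asymptotic expansions in powers of $n^{-1/\lambda}$.

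As an illustration, take the Bohman--Frieze rule $\mathsf{BF}$, which has $\ell=4$ and keeps the first pair exactly if both of its vertices are isolated. With $\varphi$ the golden ratio, we find a constant $b$ such that
\[
\EE[T]=\frac{n\log n}2+\Big(\frac\gamma2-\frac{\log\varphi}{\sqrt5}\Big)n+\log n+b+o(1).
\]
The first two terms are from~\cite{E}. For the rule of Kang and Panagiotou the third term is instead of order $\sqrt n$.

\paragraph{Outline} The two main theorems are stated in the next subsection. Section~\ref{sec:early} follows the process through its early rounds without assuming a law of large numbers. Sections~\ref{sec:late} and~\ref{sec:bounded} prove the theorems, and Section~\ref{sec:examples} applies them to specific rules.

\subsection{Tame Processes}

Let $\cF_N$ be the history of the first $N$ rounds. The choice in round $N+1$ may depend on $n$, on $\cF_N$, on the drawn vertices and on additional randomness. We call a largest component of $G_N$ the \emph{giant} and all other components \emph{minor}. Let $u(N)$ be the fraction of vertices in minor components, and let $X_k(N)$ be the number of \emph{$k$-components}, that is, components with $k$ vertices. Let $S$ be the size of the only minor component of $G_{T-1}$.

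For a minor component $H$ of $G_N$, let $A_p(H)$ be the event that in round $N+1$ the vertex $v_p$ lies in $H$ and all other drawn vertices lie in the giant. Put
\[
a_N(H):=\sum_{p=1}^{\ell}\Pr\big[\text{the pair containing $v_p$ is chosen}\mid \cF_N,\ A_p(H)\big].
\]
A process is \emph{tame} if there are $\eta>0$ and integers $a_1,a_2,\ldots\ge1$ such that the following holds for every fixed $K$ and all large $n$: whenever $u(N)\le\eta$, every minor component $H$ satisfies $a_N(H)\ge1$, and $a_N(H)=a_{|H|}$ if $|H|\le K$. Following~\cite{E}, we define the \emph{extinction rates} and the slow and fast sizes by
\[
\lambda_k:=ka_k,\qquad \lambda:=\min_k\lambda_k,\qquad \slow:=\{k\mid\lambda_k=\lambda\},\qquad \fast:=\NN\setminus\slow .
\]
Slow sizes are at most $\lambda$, and $\lambda\le\ell$.

For a size rule, $a_N(H)$ counts the positions of $k=|H|$ in the size vector $(L,\dots,L,k,L,\dots,L)$ for which the pair containing $k$ is chosen, where $L$ is the size of the giant. So the product rule is tame with $a_k=\ell$. For a bounded size rule this count is $2$ for all $k$ above the bound. Hence such a rule is tame if and only if the count is positive for the remaining $k$, which is the meaning of \emph{non-degenerate} in~\cite{E}.

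With a round $N$ we always associate the parameters
\[
t:=N/n,\qquad c:=\lambda t-\log n,\qquad w:=e^{-c/\lambda}=n^{1/\lambda}e^{-t}.
\]
We write $\tO(f)$ for $O(f\cdot(\log n)^{O(1)})$.

\begin{theorem}\label{thm:tame}
Consider a tame process, and let $\delta:=1/(4\lambda)$ and $N_1:=\lceil\delta n\log n\rceil$. There are a constant $C$ and $\cF_{N_1}$-measurable random variables $D_k=D_k(n)\in[1/C,C]$, $k\in\slow$, with the following properties, where $D_k:=0$ for $k\in\fast$ and $D:=\sum_kD_k$.
\begin{enumerate}
\item[(a)] For fixed $c_0$, with probability $1-\tO(n^{-\delta})$ all minor components have slow size in all rounds with $c\ge c_0$.
\item[(b)] We have
\[
\EE\sum_{N\ge0}\sum_{k\ge1}\Big|\Pr[T=N+1,\,S=k\mid\cF_{N_1}]-\frac\lambda nD_ke^{-c}e^{-De^{-c}}\Big|=\tO(n^{-\delta}).
\]
In particular, up to errors $\tO(n^{-\delta})$, $\Pr[T\le N]$ equals $\EE[e^{-De^{-c}}]$ and $\Pr[S=k]$ equals $\EE[D_k/D]$.
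\item[(c)] Let $\Xi$ be independent of $D$ with $\Pr[\Xi\le x]=e^{-e^{-x}}$. For every $r\in\NN$,
\[
\EE[(\lambda T/n-\log n)^r]=\EE[(\Xi+\log D)^r]+\tO(n^{-\delta}).
\]
\item[(d)] Suppose that for all $k\in\slow$ and $t\ge0$ the ratio $X_k(\lfloor tn\rfloor)/n$ converges in probability to a constant $z_k(t)$. Then $d_k:=\lim_{t\to\infty}e^{\lambda t}z_k(t)$ exists, and $D_k\to d_k$ in probability.
\end{enumerate}
\end{theorem}

For bounded size rules the limits $z_k(t)$ exist for all $k$, see Section~\ref{sec:bounded}. We then put $d:=\sum_{k\in\slow}d_k$.

\begin{theorem}\label{thm:exp}
Consider a non-degenerate bounded size rule.
\begin{enumerate}
\item[(a)] There are polynomials $Q_j$ and $Q_{k,j}$, with $Q_0=1$, such that for all fixed $J,k\in\NN$, uniformly in $N\ge0$,
\begin{align*}
\Pr[T\le N]&=e^{-de^{-c}}\sum_{0\le j<J}n^{-j/\lambda}Q_j(w,t)+\tO(n^{-J/\lambda}),\\
n\Pr[T=N+1,\,S=k]&=e^{-de^{-c}}\sum_{0\le j<J}n^{-j/\lambda}Q_{k,j}(w,t)+\tO(n^{-J/\lambda}).
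\end{align*}
\item[(b)] For each of the quantities $\EE[(T/n)^r]$ and $\Pr[S=k]$, where $r,k\in\NN$, there are polynomials $q_j$ such that for every $J$ the quantity equals
\[
\sum_{0\le j<J}n^{-j/\lambda}q_j(\log n)+\tO(n^{-J/\lambda}).
\]
\item[(c)] If $\lambda_k<2\lambda$, then $d_k:=\lim_{t\to\infty}e^{\lambda_kt}z_k(t)$ exists and is positive, and
\[
\Pr[S=k]=(1+o(1))\,\Gamma(1+\lambda_k/\lambda)\,d_k\,d^{-\lambda_k/\lambda}\,n^{1-\lambda_k/\lambda}.
\]
Moreover, with $\Phi(t):=\exp\{-n\sum_{k:\lambda_k<2\lambda}d_ke^{-\lambda_kt}\}$, uniformly in $N$,
\[
\Pr[T\le N]=\Phi(t)+O\Big(\frac{\log n}n\Big),\qquad
\EE[T]=n\int_0^\infty(1-\Phi(t))\,dt+O(\log n).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}
\item For bounded size rules, Theorem~\ref{thm:tame} yields all four parts of~\cite[Theorem~1]{E}. The event considered there, that the last $k$-component vanishes in round $T$, is the event $S=k$.
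\item The characteristic function of $\Xi$ has no zeros. So for a tame process $\lambda T/n-\log n$ converges in law if and only if $D$ does. Section~\ref{ssec:nolimit} gives a tame size rule for which this fails. For the product rule we do not decide whether $D$ converges.
\item Let $\lambda'$ be the least extinction rate of a fast size. By Theorem~\ref{thm:exp}(c), the Kolmogorov distance to the Gumbel limit is $\Theta(n^{1-\lambda'/\lambda})$ if $\lambda'<2\lambda$, and $O(\log n/n)$ otherwise. Both $O$-terms in (c) are attained by $\mathsf{BF}$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm:exp} borrows three devices: the Poisson representation of Gardiner and Chaturvedi~\cite{GC}, the centred correlation functions known as $v$-functions~\cite{DP}, and Poisson--Charlier expansions~\cite{B}. Paul and Pulvirenti~\cite{PP} expanded such correlation functions to all orders for mean-field systems on bounded time intervals. Here we need them at times and of orders that grow with $n$, because we follow the process until only a bounded number of components is left.

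\subsection{Further Notation and Prerequisites}

Throughout, $n$ is large and constants may depend on the process. We may assume $\eta\le1/(2\ell)$. An event holds \emph{with very high probability} (wvhp) if it fails with probability $O(\exp(-n^{1/6}))$. We put $x_k:=X_k/n$, $\zeta:=e^{-\lambda t}$, $N_2:=\lfloor n\log^2n\rfloor$ and
\[
W:=\{N\le N_2\mid e^{-c}\le\log^2n\}\subseteq[N_1,N_2].
\]
Note that $n\zeta=e^{-c}$. We use multi-index notation, with unit vectors $e_k$, the $1$-norm $|\cdot|$, and falling factorials $X^{\underline\alpha}=\prod_kX_k(X_k-1)\cdots(X_k-\alpha_k+1)$.

Suppose that $u=u(N)\le\eta$, and let $H$ be a minor component. Given $\cF_N$, in the next round
\begin{equation}\label{eq:step}
\begin{aligned}
\Pr[H\text{ is joined to the giant}]&\ge |H|\,a_N(H)(1-\ell u)/n,\\
\Pr[H\text{ is joined to any other component}]&\le |H|\,(a_N(H)+\ell^2u)/n,\\
\Pr[\text{two minor components are joined}]&\le\ell u^2 .
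\end{aligned}
\end{equation}
By tameness, $|H|a_N(H)$ equals $\lambda$ if $|H|$ is slow and is at least $\lambda+1$ otherwise.

The \emph{drift} of an adapted sequence $Z$ is $n\EE[Z_{N+1}-Z_N\mid\cF_N]$. The following standard estimate converts drifts into trajectories.

\begin{lemma}\label{lem:drift}
Let $Z$ and $\xi$ be adapted, with $Z_{N+1}\le Z_N+\xi_{N+1}$ and $\xi_N=O(1/n)$. Then wvhp the following holds for all $M\le N\le N_2$. If $n\EE[\xi_{i+1}\mid\cF_i]=-\kappa_iZ_i+g_i$ with $0\le\kappa_i\le n$ for $M\le i<N$, and $\pi_i:=\prod_{j=i}^{N-1}(1-\kappa_j/n)$, then
\[
Z_N\le\pi_MZ_M+\frac1n\sum_{i=M}^{N-1}\pi_{i+1}g_i+O(n^{-2/5}).
\]
Equality holds if the $\xi_i$ are the increments of $Z$.
\end{lemma}
\begin{proof}
Iterating the recursion gives the claim with the error term $\sum_i\pi_{i+1}\xi'_{i+1}$, where $\xi'_{i+1}=\xi_{i+1}-\EE[\xi_{i+1}\mid\cF_i]$. By the Azuma--Hoeffding inequality, wvhp all partial sums of the $\xi'_i$ up to $N_2$ have modulus at most $n^{-2/5}$. The weights $\pi_i\in[0,1]$ are monotone, so summation by parts completes the proof.
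\end{proof}

\section{Early Stages of a Tame Process}\label{sec:early}

A tame process need not follow a deterministic trajectory. We show that the minor components nevertheless die out at the right speed, and that $x_k/\zeta$ settles down along each trajectory if $k$ is slow. Let $D_k:=e^{\lambda N_1/n}x_k(N_1)$ for $k\in\slow$.

\begin{lemma}\label{lem:early}
There is a constant $C$ such that wvhp
\begin{enumerate}
\item[(a)] $u(N)\le\bar u(N):=C(\zeta+n^{-2/5})$ for all $N\le N_2$, and
\item[(b)] $1/C\le D_k\le C$ and $D_k=x_k(N)/\zeta+O(\zeta+n^{-3/20})$ for all $k\in\slow$ and $N\le N_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (a).} We begin as in~\cite[Lemma~10]{E}. While $u>\eta$, a random pair joins different components with probability at least $\eta$. So all pairs do with probability at least $\eta^{\ell/2}$, and then two components merge. There are fewer than $n$ mergers in total. By the Chernoff bound, wvhp $u\le\eta$ from round $N_0:=\lceil2\eta^{-\ell/2}n\rceil$ on.

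For $N\ge N_0$ let $\xi_{N+1}:=-\min\{u(N)-u(N+1),\lambda/n\}$. Every minor $H$ satisfies $\min\{|H|,\lambda\}\,a_N(H)\ge\lambda$, so~\eqref{eq:step} gives $n\EE[\xi_{N+1}\mid\cF_N]\le-\lambda(1-\ell u)u$. By Lemma~\ref{lem:drift},
\[
u(N)\le\exp\Big\{-\frac\lambda n\sum_{i=N_0}^{N-1}(1-\ell u(i))\Big\}+O(n^{-2/5}).
\]
As $1-\ell u\ge1/2$, this first shows that $\frac1n\sum_{i\le N_2}u(i)=O(1)$. Inserting this into the same inequality gives (a).

\medskip\noindent
\emph{Proof of (b).} In all rounds, the drift of $x_1$ is at least $-\ell x_1$. For $k\ge2$ the drift of $x_k$ is at least $-\ell kx_k+(x_1x_{k-1})^{\ell/2}-O(1/n)$, because a $k$-component is created if every pair joins an isolated vertex to another component of size $k-1$. Lemma~\ref{lem:drift} and induction on $k$ show that for all fixed $k$ and $s>0$, wvhp $x_k(N)=\Omega(1)$ for $sn\le N\le N_0$.

Let $k\in\slow$ and $N_0\le N\le N_1$. Then $\zeta=\Omega(n^{-1/4})$, so $x_k\le u=O(\zeta)$ by (a). In particular $D_k=O(1)$. By~\eqref{eq:step} the drift of $x_k$ is at least $-(\lambda+O(\zeta))x_k$. Hence Lemma~\ref{lem:drift} gives
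\[
x_k(N_1)\ge\Omega(e^{-\lambda N_1/n})\,x_k(N_0)-O(n^{-2/5}),
\]
and so $D_k=\Omega(1)$. Again by~\eqref{eq:step}, the drift equals $-\lambda x_k+O(\zeta^2)$. We apply Lemma~\ref{lem:drift} between $N$ and $N_1$ and multiply by $e^{\lambda N_1/n}=O(n^{1/4})$. This gives the second claim for $N\ge N_0$. For $N<N_0$ it is trivial.
\end{proof}

Whenever $D_k\notin[1/C,C]$ we redefine $D_k:=1$. Wvhp this changes nothing.

The bound $\bar u$ stops decreasing at $n^{-2/5}$. Beyond that point we work with expectations. Let $u_\fast$ and $u_{>K}$ be the fractions of vertices in minor components of fast size and of size larger than $K$, respectively.

\begin{lemma}\label{lem:mom}
Uniformly for $N_1\le N\le N_2$ the following holds.
\begin{enumerate}
\item[(a)] $\EE[u]=O(\zeta)$ and $\EE[u^2+u_\fast]=\tO(\zeta n^{-\delta})$.
\item[(b)] For every $A$ there is a $K$ such that $\Pr[u_{>K}>0]=O(n^{-A})$.
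\end{enumerate}
Moreover, $\EE[T^r\mathbf 1_{T>N_2}]=n^{-\omega(1)}$ for every fixed $r\ge0$.
\end{lemma}
\begin{proof}
Let $\cG_N$ be the event that $u\le\bar u$ in all rounds up to $N$, and write $\EE^*[Z(N)]:=\EE[Z(N)\mathbf 1_{\cG_N}]$. For $Z\in[0,1]$ this differs from $\EE[Z(N)]$ by $O(\exp(-n^{1/6}))$, which is negligible. Choose a constant $t^*$ such that $\bar u\le\eta$ for $t\ge t^*$. Suppose that on $\cG_N$, for $t\ge t^*$, the drift of $Z$ is at most $-\kappa(1-\ell\bar u)Z+g$, where $\kappa$ is a constant and $g\ge0$. Since $\cG_{N+1}\subseteq\cG_N$ and $\frac1n\sum_{i\le N_2}\bar u(i)=O(1)$, iteration gives, for all $N\le N_2$,
\begin{equation}\label{eq:iter}
\EE^*[Z(N)]=O\Big(e^{-\kappa t}+\frac1n\sum_{i<N}e^{-\kappa(N-i)/n}\,\EE^*[g(i)]\Big).
\end{equation}

\noindent\emph{Proof of (a).} By~\eqref{eq:step} we may take $Z=u$, $\kappa=\lambda$ and $g=0$. Thus $\EE^*[u]=O(\zeta)$ and $\EE^*[u^2]=O(\zeta\bar u)$. The variable $u_\fast$ increases only when two minor components are joined, and then by at most $2\lambda/n$. So we may take $Z=u_\fast$, $\kappa=\lambda+1$ and $g=O(u^2)$, which gives
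\[
\EE^*[u_\fast]=O\big(\zeta((1+t)e^{-t}+n^{-2/5})\big).
\]
For $N\ge N_1$ we have $e^{-t}\le n^{-\delta}$ and $\bar u=O(n^{-1/4})$, and (a) follows.

\medskip\noindent
\emph{Proof of (b).} We claim that for every $j\ge1$ there is a $K$ with $\EE^*[u_{>K}]=O(\bar u^j)$ for all $N\le N_2$. This is trivial for $j=1$. Let $K$ work for $j$. Increasing it if necessary, we may assume $2K>\lambda(j+1)$. The variable $u_{>2K}$ increases only if two minor components are joined and one of them has more than $K$ vertices, and then by at most $4K/n$. Hence~\eqref{eq:iter} applies with $\kappa=2K$ and $g=O(u\,u_{>K})$. As $\bar u(i)\le e^{\lambda(N-i)/n}\bar u(N)$, it gives $\EE^*[u_{>2K}]=O(\bar u^{j+1})$. This proves the claim, and (b) follows from $\Pr[u_{>K}>0]\le n\EE[u_{>K}]$.

\medskip
Finally, $\Pr[T>N_2]\le n\EE[u(N_2)]=n^{-\omega(1)}$. In a disconnected graph every round merges two components with probability at least $n^{-\ell}$, so $\EE[T^{2r}]=n^{O(1)}$. The last statement follows by the Cauchy--Schwarz inequality.
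\end{proof}

\section{Late Stages and Proof of Theorem~\ref{thm:tame}}\label{sec:late}

After round $N_1$ the slow components behave almost like a pure death process. We exploit this by showing that the generating function martingale of that process is almost a martingale here. In this section $X:=(X_k)_{k\in\slow}$.

\begin{lemma}\label{lem:poisson}
Fix $m\in\NN_0^{\slow}$. Uniformly for $M\in W$, with $c=\lambda M/n-\log n$,
\[
\EE\Big|\Pr[X(M)=m\mid\cF_{N_1}]-e^{-De^{-c}}\prod_{k\in\slow}\frac{(D_ke^{-c})^{m_k}}{m_k!}\Big|=\tO(n^{-\delta}).
\]
\end{lemma}
\begin{proof}
Let $\theta_k$, $k\in\slow$, be complex numbers of modulus one. All estimates will be uniform in $\theta$. For $N_1\le N\le M$ put
\[
q_N:=e^{-\lambda(M-N)/n},\qquad s_k(N):=1-(1-\theta_k)q_N,\qquad Z_N:=s(N)^{X(N)} .
\]
Then $|s_k(N)|\le1$ and $Z_M=\theta^{X(M)}$.

Let $N<M$ and $u=u(N)\le\eta$. Abbreviate $X=X(N)$, $s=s(N)$ and $\tilde s=s(N+1)$. By~\eqref{eq:step}, the next increment of $X$ equals $-e_k$ with probability $\lambda X_k/n+O(u^2)$, and all other non-zero values together have probability $O(u^2)$. Each possible increment changes $\tilde s^X$ by $O(q_N)$. Therefore
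\[
\EE[Z_{N+1}\mid\cF_N]=\tilde s^X+\frac\lambda n\sum_kX_k(1-\tilde s_k)\tilde s^{X-e_k}+O(q_Nu^2).
\]
On the other hand, $s_k-\tilde s_k=(1-e^{-\lambda/n})(1-\tilde s_k)$. Taylor's formula along the segment from $\tilde s$ to $s$, which lies in the unit polydisc, gives the same two main terms for $Z_N=s^X$, with error $O(q_N|X|^2/n^2)=O(q_Nu^2)$. Hence $\EE[Z_{N+1}-Z_N\mid\cF_N]=O(q_Nu^2)$.

Wvhp $u(N_1)\le\eta$. Also $q_Ne^{-\lambda N/n}=e^{-c}/n=\tO(1/n)$, and there are $\tO(n)$ rounds. So Lemma~\ref{lem:mom}(a) yields
\[
\EE\big|\EE[\theta^{X(M)}\mid\cF_{N_1}]-Z_{N_1}\big|=\tO(n^{-\delta}).
\]
Next, $q_{N_1}=\tO(n^{-3/4})$, and wvhp $q_{N_1}X_k(N_1)=D_ke^{-c}$. In that case
\[
Z_{N_1}=\exp\Big\{-\sum_k(1-\theta_k)D_ke^{-c}\Big\}+\tO(n^{-3/4}).
\]
The lemma follows by multiplying with $\theta^{-m}$ and averaging over $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
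By Lemma~\ref{lem:mom}(a), for every $N\in W$,
\begin{equation}\label{eq:nofast}
\Pr[u_\fast(N)>0]\le n\EE[u_\fast(N)]=\tO(n^{-\delta}).
\end{equation}

\noindent\emph{Proof of (a).} Apply~\eqref{eq:nofast} to the first round of $W$. Afterwards a minor component of fast size can only arise if two minor components are joined. By~\eqref{eq:step} and Lemma~\ref{lem:mom}, the probability that this ever happens is at most $\ell\sum_{N\in W}\EE[u^2]+n^{-\omega(1)}=\tO(n^{-\delta})$.

\medskip\noindent
\emph{Proof of (b).} Let $k\in\slow$ and $N\in W$. We have $T=N+1$ and $S=k$ if and only if $X(N)=e_k$, $u_\fast(N)=0$, and the next round joins the two components. By~\eqref{eq:step} this last step has conditional probability $\lambda/n+O(n^{-2})$. So Lemma~\ref{lem:poisson} and~\eqref{eq:nofast} show that the term $(N,k)$ in (b) has expectation $\tO(n^{-1-\delta})$. These terms contribute $\tO(n^{-\delta})$ in total.

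The sums of $\frac\lambda nDe^{-c}e^{-De^{-c}}$ over $N\in W$ and over $N\ge0$ are both $1+O(1/n)$, since they are Riemann sums of mesh $\lambda/n$ for a unimodal density with negligible mass outside $W$. The conditional probabilities sum to one. Hence both arrays put expected mass $\tO(n^{-\delta})$ on the remaining pairs $(N,k)$, and (b) follows.

\medskip\noindent
\emph{Proof of (c).} By Lemma~\ref{lem:mom} the event $T>N_2$ contributes $n^{-\omega(1)}$. For $N\le N_2$ we have $|c|^r=\tO(1)$. So by (b) the moment equals
\[
\EE\sum_{N<N_2}\frac\lambda n\,c^rDe^{-c}e^{-De^{-c}}+\tO(n^{-\delta}).
\]
This Riemann sum differs from $\EE[(\Xi+\log D)^r]$ by $\tO(1/n)$.

\medskip\noindent
\emph{Proof of (d).} By Lemma~\ref{lem:early}(b) there is a constant $C'$ such that for each fixed $t$ we have $|D_k-e^{\lambda t}z_k(t)|\le C'e^{-\lambda t}$ with probability $1-o(1)$. Using this for two values of $t$ shows that $e^{\lambda t}z_k(t)$ satisfies the Cauchy criterion. The same inequality then gives $D_k\to d_k$.
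\end{proof}

\section{Bounded Size Rules and Proof of Theorem~\ref{thm:exp}}\label{sec:bounded}

Fix a non-degenerate bounded size rule, and let $K\ge2\lambda$ be an integer such that the rule treats all sizes above $K$ alike. From now on $X:=(X_1,\dots,X_K)$, $\eps:=1/n$ and $x:=\eps X$.

The vector $X$ is a Markov chain whose transitions $X\to X-\nu+\nu'$ are indexed by the $\nu\in\NN_0^K$ with $|\nu|\in\{1,2\}$. For $\nu=e_i$, an $i$-component is joined to a component with more than $K$ vertices, and $\nu'=0$. For $\nu=e_i+e_j$, an $i$-component is joined to a $j$-component, and $\nu'=e_{i+j}$, which is read as $0$ if $i+j>K$. Each drawn vertex lies in a $k$-component with probability $kx_k$, independently of the others. So transition $\nu$ has probability
\[
\eps^{|\nu|}X^{\underline\nu}\,b_\nu(x),
\]
where $b_\nu$ is a polynomial of degree at most $\ell-|\nu|$ that does not depend on $n$, and $b_{e_k}(0)=\lambda_k$. For indeterminates $y=(y_1,\dots,y_K)$ put
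\[
F(y):=\sum_\nu y^\nu b_\nu(y)(\nu'-\nu),\qquad\text{so that}\qquad F_k(y)=-\lambda_ky_k+O(|y|^2).
\]
The drift of $x$ is $F(x)+O(\eps)$.

We use the following consequence of Wormald's method~\cite{W}, proved in~\cite[Lemmas 5 and 8]{E}, where the functions are $k$ times ours. The solution of $z'=F(z)$, $z(0)=e_1$, exists for all $t\ge0$, it satisfies $0<z_k(t)<1$ for $t>0$, and $x(\lfloor tn\rfloor)\to z(t)$ in probability for each $t$.

Since $|x|\le u+\eps$, Lemma~\ref{lem:early}(a) gives $|z|=O(\zeta)$. Thus $z_k'=-\lambda_kz_k+O(\zeta^2)$, and by integration
\begin{equation}\label{eq:z}
z_k=d_ke^{-\lambda_kt}+O(\zeta^2)\ \text{ if }\lambda_k<2\lambda,\qquad z_k=O((1+t)\zeta^2)\ \text{ otherwise}.
\end{equation}
Here $d_k>0$, because $z_k(1)>0$ and $z_k'\ge-(\lambda_k+O(\zeta))z_k$. Moreover, wvhp the drift of $x_k-z_k$ is $-\lambda_k(x_k-z_k)+O(\bar u|x-z|+\eps)$. As $\frac1n\sum_{i\le N_2}\bar u(i)=O(1)$, Lemma~\ref{lem:drift} and Gronwall's inequality show that wvhp
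\begin{equation}\label{eq:conc}
|x(N)-z(t)|=O(n^{-2/5})\qquad\text{for all }N\le N_2 .
\end{equation}

We study $X$ through its factorial moments. Let $f\mapsto\hat f$ be the linear map on polynomials that sends $y^\alpha$ to $\eps^{|\alpha|}X^{\underline\alpha}$.

\begin{lemma}\label{lem:op}
For every polynomial $f$ we have $\EE[\hat f(X(N+1))\mid\cF_N]=\widehat{\cP f}(X(N))$, where
\[
\cP=1+\eps F(y)\cdot\nabla+\mathcal M
\]
and $\mathcal M$ is a fixed finite linear combination of operators $\eps^iy^\alpha\partial^\beta$ with $1\le|\beta|\le|\alpha|\le\ell$ and $i\ge\max\{2,|\beta|\}$.
\end{lemma}
\begin{proof}
Write $b_\nu(\eps X)=\sum_\beta b_{\nu,\beta}(\eps)\,\eps^{|\beta|}(X-\nu)^{\underline\beta}$. The $b_{\nu,\beta}$ are polynomials, and $\sum_\beta b_{\nu,\beta}(0)y^\beta=b_\nu(y)$. It suffices to treat $f=e^{s\cdot y}$ as a formal power series in $s$. Then $\hat f=(1+\eps s)^X$, and the expected change of $\hat f$ is
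\[
\sum_{\nu,\beta}b_{\nu,\beta}(\eps)\,\eps^{|\nu+\beta|}X^{\underline{\nu+\beta}}(1+\eps s)^{X-\nu}\big[(1+\eps s)^{\nu'}-(1+\eps s)^\nu\big].
\]
Differentiation in $s$ shows that $y^\alpha f$ is mapped to $\eps^{|\alpha|}X^{\underline\alpha}(1+\eps s)^{X-\alpha}$. So we may take
\begin{equation}\label{eq:P}
\cP=1+\sum_{\nu,\beta}b_{\nu,\beta}(\eps)\,y^{\nu+\beta}(1+\eps\partial)^\beta\big[(1+\eps\partial)^{\nu'}-(1+\eps\partial)^\nu\big].
\end{equation}
This has the stated form because $|\nu'|<|\nu|$.
\end{proof}

Let $v_\alpha(N):=\EE[\hat f(X(N))]$ for $f=(y-z(t))^\alpha$. If the $X_k$ were independent Poisson variables with means $nz_k(t)$, then $v_\alpha$ would vanish for all $\alpha\ne0$. Define $p_{\alpha\beta}=p_{\alpha\beta}(t,\eps)$ by
\[
\cP\,(y-z(t+\eps))^\alpha=\sum_{|\beta|\le|\alpha|+\ell}p_{\alpha\beta}\,(y-z(t))^\beta .
\]
Then Lemma~\ref{lem:op} gives
\begin{equation}\label{eq:hier}
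v_\alpha(N+1)=\sum_\beta p_{\alpha\beta}\,v_\beta(N).
\end{equation}
This system is not closed, since each equation involves terms of higher order. The next lemma is the main step of the proof. It cuts the system off at the order $R:=\lceil\log^4n\rceil$, where a crude bound suffices.

\begin{lemma}\label{lem:bounds}
There is a constant $C$ such that the following holds for $N\le N_2$, with $\chi:=C(\zeta+n^{-1/13})$.
\begin{enumerate}
\item[(a)] If $|\alpha|\le R+\ell$, then $|v_\alpha(N)|\le n^{-|\alpha|/6}$.
\item[(b)] If $|\alpha|\le R$ and $\zeta n^{-1/12}\le\rho\le n^{-1/13}$, then
$\sum_\beta|p_{\alpha\beta}|\rho^{|\beta|}\le(\rho\,e^{\eps(\chi-\lambda)})^{|\alpha|}$.
\item[(c)] If $|\alpha|\le2\log^3n$ and $N\in W$, then $n^{|\alpha|}|v_\alpha(N)|\le2n^{-|\alpha|/13}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All statements are trivial for $\alpha=0$.

\medskip\noindent
\emph{Proof of (a).} For $f=(y-z)^\alpha$, the value $\hat f/\alpha!$ is the coefficient of $s^\alpha$ in $(1+\eps s)^Xe^{-s\cdot z}$. For complex $s$ with all $|s_k|\le n^{1/5}$ this function equals $\exp\{s\cdot(x-z)+O(\eps|s|^2)\}$, which has modulus at most $2$ if~\eqref{eq:conc} holds. Cauchy's estimate then gives $|\hat f|\le2\,\alpha!\,n^{-|\alpha|/5}$. If~\eqref{eq:conc} fails, the binomial theorem still gives $|\hat f|\le2^{|\alpha|}$. Since $\alpha!\le(R+\ell)^{|\alpha|}$, taking expectations proves (a).

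\medskip\noindent
\emph{Proof of (b).} Let $z=z(t)$. For $f=\sum_\beta f_\beta(y-z)^\beta$ put $\|f\|:=\sum_\beta|f_\beta|\rho^{|\beta|}$. This norm is submultiplicative, and $\|y_k\|=z_k+\rho$ is both $O(1)$ and $O(n^{1/12}\rho)$. On polynomials of degree at most $R$, the operator $\partial_k$ has norm at most $R/\rho$.

Let $\tau:=\eps Rn^{1/12}$ and $h:=z(t+\eps)-z=\eps F(z)+O(\eps^2\zeta)$. On these polynomials, the operators $\eps F(y)\cdot\nabla$ and $h\cdot\nabla$ have norm $O(\tau)$. The operators $\mathcal M$ and $(h-\eps F(z))\cdot\nabla$ have norm $O(\tau^2)$; for $\mathcal M$ we use that every derivative comes with a factor $\eps$ and a factor $y_k$. With $f=(y-z)^\alpha$ we have $(y-z(t+\eps))^\alpha=e^{-h\cdot\nabla}f$, and so
\begin{equation}\label{eq:first}
\cP e^{-h\cdot\nabla}f=f+\eps\,(F(y)-F(z))\cdot\nabla f+g,\qquad\|g\|=O(\tau^2\rho^{|\alpha|}).
\end{equation}
Now $F_k(y)-F_k(z)$ equals $-\lambda_k(y_k-z_k)$ plus a polynomial of norm $O(\rho(\zeta+\rho))$, and $\|\partial_kf\|=\alpha_k\rho^{|\alpha|-1}$. Hence the left side of~\eqref{eq:first} has norm at most
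\[
\rho^{|\alpha|}\Big(1-\eps\sum_k\lambda_k\alpha_k+O\big(\eps|\alpha|(\zeta+\rho)+\tau^2\big)\Big).
\]
As $\lambda_k\ge\lambda$ and $\tau^2\le\eps n^{-1/13}$, this proves (b).

\medskip\noindent
\emph{Proof of (c).} Put $\sigma_N:=n^{-1/12}\exp\{\eps\sum_{i<N}\chi(i)\}$ and $\rho_N:=\zeta\sigma_N$. For $N\le N_2$ the exponential factor is bounded, so both radii are admissible in (b). We claim that
\[
|v_\alpha(N)|\le\rho_N^{|\alpha|}+n^{-R/12}\sigma_N^{|\alpha|}\qquad\text{for all }|\alpha|\le R+\ell .
\]
If $N=0$ or $|\alpha|>R$, this follows from (a). In the remaining cases it follows by induction on $N$ from~\eqref{eq:hier}, using (b) once with each radius. For $N\in W$ we have $n\rho_N\le n^{-1/13}$. For $|\alpha|\le2\log^3n$ we have $n^{|\alpha|-R/12}\le n^{-|\alpha|/13}$. This gives (c).
\end{proof}

Next we expand $v_\alpha$ for fixed $\alpha$. For $m\in\NN_0$ let $\cE_m$ be the class of smooth functions $f$ on $[0,\infty)$ such that $f$ and each of its derivatives can be written, for every integer $I\ge m$, as
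\[
\sum_{m\le i<I}P_i(t)e^{-it}+O\big((1+t)^{O(1)}e^{-It}\big)
\]
with polynomials $P_i$. We call this an expansion of order $I$. Clearly $\cE_m\cE_{m'}\subseteq\cE_{m+m'}$.

\begin{lemma}\label{lem:vexp}
We have $z_k\in\cE_\lambda$ for all $k\le K$. There are functions $v_{\alpha,j}\in\cE_{\lambda|\alpha|}$, with $v_{\alpha,j}=0$ for $|\alpha|>2j$, $v_{0,0}=1$ and $v_{0,j}=0$ for $j\ge1$, such that for fixed $\alpha$ and $J$, uniformly in $N\in W$,
\[
n^{|\alpha|}v_\alpha(N)=\sum_{j<J}n^{|\alpha|-j}v_{\alpha,j}(t)+\tO(n^{-J}).
\]
\end{lemma}
\begin{proof}
We start with an observation. Suppose that a vector $f$ solves
\begin{equation}\label{eq:ode}
f_i'=-\kappa_if_i+(Bf)_i+g_i,
\end{equation}
where the $\kappa_i\ge m$ are integers, the entries of the matrix $B$ lie in $\cE_1$, and those of $g$ lie in $\cE_m$. Then $f_i\in\cE_m$. Indeed, Gronwall's inequality for $e^{mt}|f|$ gives the expansion of order $m$. If $f$ has an expansion of order $I$, then $Bf+g$ has one of order $I+1$, and hence so has
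\[
f_i(t)=e^{-\kappa_it}\Big(f_i(0)+\int_0^te^{\kappa_is}(Bf+g)_i(s)\,ds\Big).
\]
(If $\kappa_i\le I$, integrate the remainder as $\int_0^\infty-\int_t^\infty$.) The derivatives of $f$ are handled by differentiating~\eqref{eq:ode}. The same induction, started from $|z|=O(\zeta)$ and with the non-linear part of $F(z)$ in place of $Bf+g$, shows that $z_k\in\cE_\lambda$.

Let $p_{\alpha\beta,i}(t)$ be the coefficient of $\eps^i$ in the Taylor expansion of $p_{\alpha\beta}$. For $i=0$ these form the identity matrix. We need three further properties.
\begin{enumerate}
\item[(i)] $p_{\alpha\beta,i}$ is a polynomial in $z(t)$ whose monomials have degree at least $|\alpha|-|\beta|$. This holds because $\cP$ never lowers the degree of a monomial in $y$, and all derivatives of $z$ are polynomials in $z$ without constant term.
\item[(ii)] $p_{\alpha\beta,i}=0$ if $|\beta|<|\alpha|-i$, because every derivative in $\cP e^{-h\cdot\nabla}$ carries a factor $\eps$.
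\item[(iii)] $\sum_\beta p_{\alpha\beta,1}(y-z)^\beta=(F(y)-F(z))\cdot\nabla(y-z)^\alpha$. So $p_{\alpha\beta,1}=0$ for $|\beta|<|\alpha|$. For $|\beta|=|\alpha|$ it equals $-\mathbf 1_{\alpha=\beta}\sum_k\lambda_k\alpha_k$ plus a polynomial in $z$ without constant term.
\end{enumerate}
Insert the formal series $\sum_j\eps^jv_{\alpha,j}(t)$ into~\eqref{eq:hier}. The coefficients of $\eps^{j+1}$ agree if
\begin{equation}\label{eq:rec}
v_{\alpha,j}'=\sum_\beta p_{\alpha\beta,1}v_{\beta,j}+\sum_{i=2}^{j+1}\Big(\sum_\beta p_{\alpha\beta,i}v_{\beta,j+1-i}-\frac1{i!}v^{(i)}_{\alpha,j+1-i}\Big).
\end{equation}
Since $X(0)=ne_1$, the value $v_\alpha(0)/\alpha!$ is the coefficient of $s^\alpha$ in $\exp\{-\eps s_1^2/2+\eps^2s_1^3/3-\cdots\}$. So $v_\alpha(0)$ is a polynomial in $\eps$. We let $v_{\alpha,j}(0)$ be its coefficient of $\eps^j$, which vanishes for $|\alpha|>2j$.

We solve~\eqref{eq:rec} by induction on $j$. For $\alpha=0$ and for $|\alpha|>2j$, the values given in the lemma are solutions, by $\cP1=1$, (ii) and (iii). Then we treat $|\alpha|=2j,2j-1,\dots,1$ in this order. By (i) and (iii), each step is a finite system of the form~\eqref{eq:ode} with $m=\lambda|\alpha|$. Hence $v_{\alpha,j}\in\cE_{\lambda|\alpha|}$.

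It remains to bound $\Delta_\alpha(N):=v_\alpha(N)-\sum_{j\le I}\eps^jv_{\alpha,j}(t)$ for fixed $I$. For $|\alpha|\le2I$ we have $\Delta_\alpha(0)=O(\eps^{I+1})$ and
\[
\Delta_\alpha(N+1)=\sum_{|\beta|\le2I}p_{\alpha\beta}\Delta_\beta(N)+O(\eps n^{-I/3}).
\]
Indeed, the Taylor remainders left over from~\eqref{eq:rec} are $O(\eps^{I+2})$ uniformly in $t$. In the terms with $|\beta|>2I$ we have $p_{\alpha\beta}=O(\eps)$, and $|v_\beta|\le n^{-I/3}$ by Lemma~\ref{lem:bounds}(a). Now use Lemma~\ref{lem:bounds}(b) with $\rho=n^{-1/12}$. In one round, $\max_{|\alpha|\le2I}|\Delta_\alpha|\rho^{-|\alpha|}$ grows at most by a factor $e^{2I\eps\chi}$ and a summand $O(\eps n^{-I/6})$. Thus $\Delta_\alpha(N)=\tO(n^{-I/6})$ for $N\le N_2$. On $W$ we have $n^{|\alpha|}v_{\alpha,j}=\tO(1)$, so the lemma follows with $I=6(J+|\alpha|)$.
\end{proof}

We now return from moments to probabilities. For $m\in\{0,e_1,\dots,e_K\}$ let $\psi_m(\mu):=\mu^m\exp\{-\sum_k\mu_k\}$.

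\begin{lemma}\label{lem:charlier}
For every such $m$ and every fixed $J$, uniformly in $N\in W$,
\[
\Pr[X(N)=m]=\sum_{j<J}\sum_{|\alpha|\le2j}n^{|\alpha|-j}v_{\alpha,j}(t)\,\frac{(\partial^\alpha\psi_m)(nz(t))}{\alpha!}+\tO(n^{-J}).
\]
\end{lemma}
\begin{proof}
Let $B\in\{\lceil\log^3n\rceil,\lceil\log^3n\rceil+1\}$, and let $\psi^B_m$ arise from $\psi_m$ by truncating the exponential series after degree $B$. For $f(y)=\psi_m^B(ny)$ we have
\[
\hat f=X^{\underline m}\sum_{i\le B}(-1)^i\binom{|X|-|m|}{i}.
\]
By the Bonferroni inequalities this is at least $\mathbf 1_{X=m}$ for even $B$ and at most $\mathbf 1_{X=m}$ for odd $B$. So it suffices to prove the formula for $\EE[\hat f]$. Expanding $f$ around $z(t)$ gives
\[
\EE[\hat f]=\sum_{|\alpha|\le B+1}n^{|\alpha|}v_\alpha(N)\,\frac{(\partial^\alpha\psi^B_m)(nz(t))}{\alpha!}.
\]
The vector $nz(t)$ is non-negative and of size $O(\log^2n)$. On the complex polydisc of radius one around it we therefore have $\psi_m=O(1)$ and $|\psi_m-\psi_m^B|=n^{-\omega(1)}$. By Cauchy's estimate the same bounds hold for all Taylor coefficients at $nz(t)$. By Lemma~\ref{lem:bounds}(c) we may thus replace $\psi^B_m$ by $\psi_m$ and drop all terms with $|\alpha|\ge13J$, at a total cost of $O(n^{-J})$. To the remaining terms we apply Lemma~\ref{lem:vexp}.
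\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Given $J$ and $k$, choose $K\ge k$ so large that Lemma~\ref{lem:mom}(b) holds with $A=J+1$. Then for $N\in W$,
\begin{equation}\label{eq:red}
\begin{aligned}
\Pr[T\le N]&=\Pr[X(N)=0]+O(n^{-J}),\\
n\Pr[T=N+1,\,S=k]&=b_{e_k}(\eps e_k)\Pr[X(N)=e_k]+O(n^{-J}).
\end{aligned}
\end{equation}

\noindent\emph{Proof of (a).} We have $e^{-it}=n^{-i/\lambda}w^i$, and on $W$ both $w$ and $t$ are $\tO(1)$. So if $r\ge1$ and $f\in\cE_{\lambda r}$, then $n^rf(t)$ has an expansion in non-negative powers of $n^{-1/\lambda}$, with errors as in the theorem, whose coefficients are polynomials in $w$ and $t$ divisible by $w$. This applies to $nz_k$, and to $n^{|\alpha|}v_{\alpha,j}$ for $\alpha\ne0$. By~\eqref{eq:z}, $n|z|-de^{-c}=\tO(n^{-1/\lambda})$, so we may expand $e^{-n|z|}$ in powers of this difference. Inserting all this into Lemma~\ref{lem:charlier} and~\eqref{eq:red} proves (a) for $N\in W$. All polynomials other than $Q_0=1$ are divisible by $w$. They do not depend on $K$ or $J$, since a non-zero polynomial in $w$ and $t$ cannot tend to zero uniformly over the rounds with $1\le w\le2$.

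Applied to the first round of $W$, the expansion gives $\Pr[T\le\min W]=n^{-\omega(1)}$. Also $\Pr[T>N_2]=n^{-\omega(1)}$. To the left of $W$ we have $e^{-de^{-c}}=n^{-\omega(1)}$ and $w\le n$. To the right of $W$ we have $wt^i=n^{-\omega(1)}$ for each fixed $i$. Hence (a) also holds outside $W$.

\medskip\noindent
\emph{Proof of (b).} By the bounds just stated and Lemma~\ref{lem:mom}, we may restrict to $T-1\in W$ and $S\le K$, at a cost of $\tO(n^{-J})$. Multiply the second formula in (a) by $\eps(t+\eps)^r$, where $r\ge0$, sum over $N\in W$, and substitute $t=(c+\log n)/\lambda$. Apart from powers of $n^{-1/\lambda}$ and $\log n$, we are left with sums $\eps\sum_{N\in W}\phi(c)$, where
\[
\phi(c)=c^i\,e^{-jc/\lambda}\,e^{-de^{-c}},\qquad i\ge0,\ j\ge1 .
\]
Such a $\phi$ is a Schwartz function, and extending the sum to all integers $N$ changes it by $n^{-\omega(1)}$. By Poisson summation it then equals the constant $\lambda^{-1}\int\phi$, up to $n^{-\omega(1)}$. This proves (b).

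\medskip\noindent
\emph{Proof of (c).} The claims about $d_k$ were shown with~\eqref{eq:z}. For $J=1$, Lemma~\ref{lem:charlier} and~\eqref{eq:red} give
\[
n\Pr[T=N+1,\,S=k]=\lambda_knz_k\,e^{-n|z|}+\tO(1/n).
\]
If $\lambda_k<2\lambda$, then by~\eqref{eq:z} summation yields
\[
\Pr[S=k]=(1+o(1))\int_0^\infty\lambda_knd_ke^{-\lambda_kt}\exp\{-nde^{-\lambda t}\}\,dt,
\]
and the substitution $\mu=nde^{-\lambda t}$ gives the stated formula. For $J=2$ we get
\begin{equation}\label{eq:second}
\Pr[T\le N]=e^{-n|z|}\Big(1+\sum_{1\le|\alpha|\le2}\frac{(-1)^{|\alpha|}}{\alpha!}n^{|\alpha|-1}v_{\alpha,1}(t)\Big)+\tO(n^{-2}).
\end{equation}
For $j=1$, the second sum in~\eqref{eq:rec} is $p_{\alpha0,2}$, which is $O(\zeta^{|\alpha|})$ by (i). Gronwall's inequality, applied first for $|\alpha|=2$ and then for $|\alpha|=1$, gives $v_{\alpha,1}=O((1+t)\zeta^{|\alpha|})$. Together with~\eqref{eq:z} this shows, for $N\in W$,
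\[
\Pr[T\le N]=\Phi(t)+O\Big(\frac tn\,(e^{-c}+e^{-2c})\,e^{-de^{-c}}\Big)+\tO(n^{-2}).
\]
Since $t=O(\log n+|c|)$, the error is $O(\log n/n)$, and its sum over $N\in W$ is $O(\log n)$. Rounds outside $W$ are negligible as before. Finally, $\EE[T]=\sum_{N\ge0}\Pr[T>N]$, and as $\Phi$ is monotone, $\sum_N(1-\Phi(N/n))$ differs from $n\int_0^\infty(1-\Phi)$ by at most one.
\end{proof}

\section{Examples and Applications}\label{sec:examples}

The first two examples concern Theorem~\ref{thm:exp}, and the last two concern Theorem~\ref{thm:tame}.

\subsection{The BF-Process}

We treat $\mathsf{BF}$ together with $\mathsf{ER}$. Both have $\lambda_k=2k$. For $\mathsf{ER}$ we have $d=1$, and for $\mathsf{BF}$ we have $d=\varphi^{-2/\sqrt5}$ by~\cite[Section~5.1]{E}. Let $g:=b_{2e_1}(0)$, which is $1$ for $\mathsf{ER}$ and $2$ for $\mathsf{BF}$. Then $z_2'=-4z_2+gz_1^2+O((1+t)\zeta^3)$, and hence
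\[
|z|=d\zeta+gd^2t\zeta^2+O(\zeta^2).
\]
By~\eqref{eq:P}, $\cP y_1^r$ equals $\theta_ry_1^r$ plus terms of higher degree, where $\theta_r$ is the probability that the chain stays in the state $re_1$. For both rules
\begin{align*}
\theta_r&=1-2r\eps(1-r\eps)-gr(r-1)\eps^2+O(\eps^3)\\
&=e^{-2r\eps}-gr(r-1)\eps^2+O(\eps^3).
\end{align*}
The part of $z_1(t+\eps)$ that is linear in $z(t)$ is $e^{-2\eps}z_1(t)$. It follows that $p_{\alpha0,2}=O(\zeta^2)$ for $\alpha=e_1$, and $p_{\alpha0,2}=-2gz_1^2+O(\zeta^3)$ for $\alpha=2e_1$. For $1\le|\alpha|\le2$, equation~\eqref{eq:rec} reads
\[
v_{\alpha,1}'=-\Big(\sum_k2k\alpha_k\Big)v_{\alpha,1}+p_{\alpha0,2}+O\big((1+t)\zeta^{|\alpha|+1}\big).
\]
So $v_{2e_1,1}=-2gd^2t\zeta^2+O(\zeta^2)$, and $v_{\alpha,1}=O(\zeta^{|\alpha|})$ for all other $\alpha$. With $\mu=de^{-c}$, formula~\eqref{eq:second} becomes
\[
\Pr[T\le N]=e^{-\mu}\Big(1-g\mu^2\,\frac{\log n+c}{n}+O\Big(\frac{\mu+\mu^2}n\Big)\Big)+\tO(n^{-2})
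\]
for $N\in W$. Summing over $N$ we obtain
\[
\EE[T]=\frac n2(\log n+\gamma+\log d)+\frac g2\log n+O(1).
\]
By Theorem~\ref{thm:exp}(b) the last term converges, which proves the formula in the introduction.

\subsection{The KP Process}

The rule of Kang and Panagiotou~\cite{KP} has $\ell=4$ and keeps the first pair exactly if it contains an isolated vertex. Here $\lambda_1=\lambda_2=4$, $\lambda_3=6$, and $\lambda_k\ge8$ for $k\ge4$. So components of size three, which play no role in the limit law, determine the next term. With $d=d_1+d_2$ and $\kappa:=\sqrt\pi\,d_3d^{-3/2}>0$, Theorem~\ref{thm:exp}(c) gives
\[
\EE[T]=\frac n4(\log n+\gamma+\log d)+\frac\kappa8\sqrt n+O(\log n),\qquad
\Pr[S=3]=\frac{3\kappa+o(1)}{4\sqrt n}.
\]
The Kolmogorov distance to the Gumbel limit is $\Theta(n^{-1/2})$.

\subsection{The Product Rule and Its Relatives}

Consider the rules that minimise the product, the sum or the minimum of the two component sizes, with ties broken in favour of the earliest pair. Each is tame with $a_k=\ell$, so $\lambda=\ell$ and $\slow=\{1\}$. By Theorem~\ref{thm:tame}, with probability $1-o(1)$ the graph becomes connected in the round in which it loses its last isolated vertex. Moreover,
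\[
\EE[T]=\frac{n\log n}\ell+O(n)\qquad\text{and}\qquad \frac{\ell\,(T-N_1)}n-\log X_1(N_1)\to\Xi\quad\text{in law}.
\]
For the minimum rule with $\ell=4$, the variable $X_1$ evolves exactly as in the KP process, where $z_1'=-2z_1(1+(1-z_1)^2)$. So Theorem~\ref{thm:tame}(d) applies, and separating variables gives $\log d_1=\int_0^1\frac{1+s}{1+s^2}\,ds$. Thus
\[
\lim_{n\to\infty}\Pr\Big[T\le\frac{n\log n+cn}4\Big]=\exp\big\{-\sqrt2\,e^{\pi/4}e^{-c}\big\}.
\]
For the product rule, the hypothesis of Theorem~\ref{thm:tame}(d) holds if the associated infinite system of differential equations has a unique solution~\cite[Theorem~1]{RWu}. As far as we know, this uniqueness is open.

\subsection{A Size Rule without a Limit Law}\label{ssec:nolimit}

Let $n_1>32e^{32}$ and $n_{j+1}>2n_j^2$ be integers, and let $A:=\bigcup_j[n_j/2,n_j]$. Consider the size rule with $\ell=4$ that keeps the first pair if the size vector is $(1,1,L,L)$ with $L\in A$, and the second pair otherwise. It does not depend on $n$, and it is tame with $a_k=2$. We show that $D$ does not converge in law. By Remark~\ref{rem}, neither does $2T/n-\log n$.

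Let $p_N$ be the probability, given $\cF_N$, that the components of two random vertices have equal size and that this size lies in $A$. The drift of $x_1$ is $-2x_1-2p_Nx_1^2+O(1/n)$. On a bounded time interval $x_1$ is wvhp bounded away from zero, and then $e^{-2t}/x_1$ has drift $2e^{-2t}p_N+O(1/n)$. We apply Lemma~\ref{lem:drift} on such an interval and let its length grow. With Lemma~\ref{lem:early}(b) this gives
\[
\EE[1/D]=1+\frac2n\sum_{N\ge0}e^{-2t}\,\EE[p_N]+o(1).
\]

Let $n=n_j$. The first step in the proof of Lemma~\ref{lem:early}, with $1/2$ in place of $\eta$, shows that wvhp $u\le1/2$ for $t\ge8$. Then the size of the giant lies in $A$, so $p_N\ge1/4$. Hence $\EE[1/D]\ge1+e^{-16}/4-o(1)$.

Now let $n=n_j^2$. Sizes in $A$ that can occur are at most $\sqrt n$. So $p_N\le p'_N+n^{-1/2}$, where for $p'_N$ we also require the two components to be different. With probability $(p_N')^2$ both pairs have this property, and then two components of size at least $n_1/2$ are joined. This can happen at most $2n/n_1$ times, so $\sum_N\EE[(p'_N)^2]\le2n/n_1$. The Cauchy--Schwarz inequality gives $\EE[1/D]\le1+\sqrt{2/n_1}+o(1)$.

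By the choice of $n_1$, the bounded variables $1/D$ have non-convergent means, as required. So the shift in Theorem~\ref{thm:tame} cannot be replaced by a constant, even for size rules. This rule is not well behaved in the sense of~\cite{RWu}, so it says nothing about the convergence of the product rule.

\end{document}
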